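\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gap Bounds for the Singlet Mott States Simulating All Bosonic Laughlin Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin $S$ bosons with $n=S/l+1$ particles per lattice site have a singlet Mott state whose on-site wave function is the $\nu=1/2l$ Laughlin function. Proofs of a gap at large particle number have so far reached only $l=1$. We prove lower bounds for every $l$. In units of the weakest spin-dependent repulsion, an added particle has interaction energy at least $(17S)^{-8l}$, and an excitation of nonzero spin at least $(17S)^{-16l-2}$. Any $N>n$ particles have energy at least $c_lN(1-n/N)^{48l}$, with $c_l>0$ independent of $S$, so the energy per particle becomes positive exactly above filling $1/2l$. Bounds of the same form hold for the Read-Rezayi states at every filling $\nu=q/2$ and for all fermionic Laughlin states. We also show that the spin gap can be exponentially small in $l$. Singlet excitations are not covered.
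\end{abstract}
\maketitle

Atoms of large spin, such as Dy with $S=8$ and Er with $S=6$, can be Bose condensed \cite{Lu,Aikawa}, and one optical lattice site filled with them is already a many-body system. Lian and Zhang \cite{Lian} observed that such a site can hold a fractional quantum Hall state. Using the correspondence between spins and particles on a sphere \cite{Arovas}, they showed that for suitable interactions and zero hopping, the ground state with $S/l+1$ bosons per site is the $\nu=1/2l$ Laughlin function \cite{Laughlin,Haldane}. They estimated its gaps to be of the order of the interactions. How these gaps behave at large $S$ is the gap problem for Haldane's pseudopotentials \cite{Rougerie}, first solved for truncated models on thin cylinders \cite{Nachtergaele}. In 2026 a size-independent gap was proved for fermions at $\nu=1/3$ \cite{OpenAI,Scheer,Gao}. Seidel and Tang \cite{Seidel} proved one for the bosonic Moore-Read state. They also describe their proofs for bosons at $\nu=1/2$ on the plane and cylinder, and a candidate proof by Shen for large spheres. Each of these arguments uses a positivity certificate built for one Hamiltonian. We know of no bound, even by an inverse power of $S$, for any $l\ge2$ or for any Read-Rezayi state \cite{Read} beyond Moore-Read. A size-independent neutral gap is not even expected for all $l$, because simulations find that Laughlin's plasma freezes near $2l=70$ \cite{Caillol}. In this letter we prove inverse polynomial particle and spin gaps for all of these states, and an extensive energy bound that is uniform in $S$.

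Our method is to move one particle onto the others. Hermite interpolation expresses the wave function at a given configuration through its values and derivatives at such collisions, and these are controlled by the energy. The interpolation coefficients can be exponentially large, but they are only polynomially large if we move the particle with the highest Coulomb potential. This choice is in the spirit of the classical bound on Lagrange polynomials at Fekete points, which Ameur adapted to Coulomb gases \cite{Ameur}. Particle moves also underlie the density bounds of Refs.~\cite{Lieb,Thoma}, which concern exact zero modes and give no energy cost. We first recall the model and state the bounds. After three preliminary estimates, we treat the particle excitation, the spin excitations, and a finite density of added particles. We then include the hopping, and end with the states at $\nu=q/2$.

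The spin Bose-Hubbard model of Ref.~\cite{Lian} is $H=H_I+H_t$, where
\begin{equation}
\begin{split}
H_I&=\sum_i\Big[\frac U2\hat n_i(\hat n_i-1)-\mu\hat n_i
+\sum_{\alpha<\beta}\sum_JU_JP^J_{\alpha\beta}(i)\Big],\\
H_t&=-t\sum_{\langle ij\rangle}\big(\psi_i^\dag\cdot\psi_j+h.c.\big).
\end{split}
\end{equation}
Here $\psi_i$ has $2S+1$ components, and $P^J_{\alpha\beta}(i)$ projects particles $\alpha,\beta$ of site $i$ onto total spin $J$. Let $l$ divide the positive integer $S$. We take $U_J=0$ for $J\le2S-2l$ and $U_J\ge U_*>0$ for $J>2S-2l$. The spin-dependent energy of a site is then at least $U_*V$, with
\begin{equation}
V=\sum_{\alpha<\beta}P_{\alpha\beta},\qquad
P_{\alpha\beta}=\sum_{J>2S-2l}P^J_{\alpha\beta}.
\end{equation}
We abbreviate $Q=2S$, $m=2l$ and $n=Q/m+1$.

In the spin coherent basis, a state of $N$ bosons on a site is a symmetric polynomial $\Psi(Z)$, homogeneous of degree $Q$ in each of the unit spinors $z_\alpha=(u_\alpha,v_\alpha)$. Put $[z_\alpha,z_\beta]=u_\alpha v_\beta-v_\alpha u_\beta$. The zero modes of $V$ are the multiples of the Laughlin function \cite{Haldane}
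\begin{equation}
\varphi=\prod_{\alpha<\beta}[z_\alpha,z_\beta]^m .
\end{equation}
Thus the lowest eigenvalue $\epsilon(N)$ of $V$ vanishes for $N\le n$, and at $N=n$ the only zero mode is the singlet $\varphi$. Let $\epsilon_s$ be the lowest eigenvalue of $V$ among $n$-particle states of nonzero total spin. We shall prove that for all such $S$ and $l$,
\begin{align}
\epsilon(n+1)&\ge(17S)^{-8l},\label{particle}\\
\epsilon_s&\ge(17S)^{-16l-2},\label{spin}\\
\epsilon(N)&\ge c_lN(1-n/N)^{48l}\qquad(N>n),\label{extensive}
\end{align}
where $c_l>0$ depends only on $l$. At $t=0$, the particle and hole gaps therefore add up to at least $U+U_*(17S)^{-8l}$, and a spin excitation costs at least $U_*(17S)^{-16l-2}$. By Eq.~(\ref{extensive}), if $S\to\infty$ with $N/2S\to\nu$, then $\epsilon(N)/N$ stays away from zero for every $\nu>1/2l$.

We need some notation. The sphere is given total area one. The quantity $d(a,w)=|[a,w]|$ is half the chord distance, its square is uniformly distributed on $[0,1]$, and $|\bar a\cdot w|^2=1-d^2$. For each unit spinor $a=(u,v)$, the homogeneous polynomials of degree $M$ have the orthonormal basis
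\begin{equation}
e^a_s(w)=\kappa_s(\bar a\cdot w)^{M-s}[a,w]^s,\quad
\kappa_s^2=(M+1)\tbinom Ms .
\end{equation}
Let $f_s(a)$ be the components of $f$ in this basis. Schur's lemma gives
\begin{equation}\label{schur}
\int|f_s(a)|^2da=\|f\|^2/(M+1).
\end{equation}
With $a^\perp=(-\bar v,\bar u)$ we expand $f(a+xa^\perp)=\sum_sf^{(s)}x^s$, so that $f^{(s)}=\kappa_sf_s(a)$. We measure the first $r$ Taylor coefficients of a function by the submultiplicative seminorm
\begin{equation}
|f|_{a,r}=\sum_{s<r}\lambda^{-s}|f^{(s)}| .
\end{equation}
The scale $\lambda$ will be chosen later, always with $\lambda^2$ larger than the degrees involved. Since $(1+\lambda^{-2})^M\le3$, the Cauchy-Schwarz inequality gives, for any unit spinor $y$,
\begin{equation}\label{jet}
\begin{split}
&|f|_{a,r}^2\le3(M+1)\sum_{s<r}|f_s(a)|^2,\\
&|(\bar y\cdot w)^K|_{a,r}\le(1+\lambda^{-2})^{K/2}\le2 .
\end{split}
\end{equation}
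We write $|f|_\beta=|f|_{z_\beta,m}$ and $d_{\alpha\beta}=d(z_\alpha,z_\beta)$. From now on $\Psi$ is normalized, $E=\langle V\rangle$, and probabilities refer to $|\Psi|^2dZ$.

The first estimate bounds $\Psi$ at collisions. Let $\Psi_\alpha(w)$ be $\Psi$ with $z_\alpha$ replaced by $w$. Then
\begin{equation}\label{contact}
\sum_{\alpha\ne\beta}\int|\Psi_\alpha|_\beta^2\,dZ\le6(Q+1)E .
\end{equation}
To see this, note that $\int|(\Psi_\alpha)_s(z_\beta)|^2dZ$ is the expectation, on particles $\alpha$ and $\beta$, of
\[
O_s=(Q+1)\int|e_s^a\otimes e_0^a\rangle\langle e_s^a\otimes e_0^a|\,da .
\]
These positive operators add up to the identity. The vector $e^a_s\otimes e^a_0$ has spin component $2S-s$ along the axis of $a$, so for $s<m$ it lies in the range of $P_{\alpha\beta}$. Hence $\sum_{s<m}O_s\le P_{\alpha\beta}$, and Eq.~(\ref{jet}) gives Eq.~(\ref{contact}).

The second estimate limits the crowding of particles. For any function $h\ge0$,
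\begin{equation}\label{pair}
\Big\langle\sum_{\alpha\ne\beta}h(d_{\alpha\beta})\Big\rangle
\le2(Q+1)(N+E)\int_0^1h(\sqrt x)\,dx .
\end{equation}
As in Ref.~\cite{Seidel}, we count particles in a coherent orbital. Let $b_z$ annihilate a boson in $e^z_0$ and put $\hat N_z=b_z^\dag b_z$. The pair density is $(Q+1)^2$ times
\[
\big\langle\hat N_z\hat N_w-[b_z,b_w^\dag]\,b_z^\dag b_w\big\rangle
\le\tfrac12\big\langle\hat N_z^2+\hat N_z+\hat N_w^2+\hat N_w\big\rangle .
\]
We have $(Q+1)\int\langle\hat N_z\rangle dz=N$, and $O_0\le P_{\alpha\beta}$ gives $(Q+1)\int\langle\hat N_z(\hat N_z-1)\rangle dz\le2E$. Integrating against $h$ proves Eq.~(\ref{pair}).

The third estimate is the interpolation formula. Take distinct points $a_j$ with multiplicities $m_j$, and a polynomial $F$ of degree $\sum_jm_j-2$. The residues $r_j$ of the meromorphic form $F(w)[w,dw]/\prod_k[a_k,w]^{m_k}$ add up to zero. In the chart $w=a_j+xa_j^\perp$ we have $[w,dw]=dx$ and $[a_j,w]=x$. For $k\ne j$ we have $[a_k,w]=[a_k,a_j](1+c_{jk}x)$, where $|c_{jk}|=(1-d_{jk}^2)^{1/2}/d_{jk}$. Suppose that
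\begin{equation}\label{scale}
\sum_{k\ne j}m_k|c_{jk}|\le\lambda/2 .
\end{equation}
Then $\prod_{k\ne j}(1+c_{jk}x)^{-m_k}$ has seminorm at most $\prod_{k\ne j}(1-|c_{jk}|/\lambda)^{-m_k}\le2$, and so
\begin{equation}\label{residue}
|r_j|\le\frac{2\lambda^{m_j-1}|F|_{a_j,m_j}}{\prod_{k\ne j}d_{jk}^{m_k}} .
\end{equation}
At a simple pole, $|r_j|$ is exactly $|F(a_j)|$ divided by the same denominator.

We now consider the excitations with $N=n+1$ or $N=n$. We may assume $E\le1$, since otherwise there is nothing to prove. Choose $\lambda=72Q^2\le(17S)^2$ and put $\sigma=\sum_{\alpha<\beta}1/d_{\alpha\beta}$. Since $Q+1\le3Q/2$ and $n+2\le4Q/m$, Eq.~(\ref{pair}) gives $\langle\sigma\rangle\le\lambda/6m$. The set $\mathcal G$ of configurations with $\sigma\le\lambda/3m$ thus has probability at least $1/2$. On $\mathcal G$, all distances are at least $1/\lambda$, and Eq.~(\ref{scale}) holds at the points $z_\alpha$ for any multiplicities up to $m+1$. Define
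\[
D_\alpha=\prod_{\beta\ne\alpha}d_{\alpha\beta},\quad
T_\alpha=\sum_{\beta\ne\alpha}|\Psi_\alpha|_\beta,\quad
T^2=\sum_\alpha T_\alpha^2 .
\]
Here $-\ln D_\alpha$ is the Coulomb potential felt by particle $\alpha$. As $N-1\le n\le Q$, Eq.~(\ref{contact}) implies
\begin{equation}\label{T}
\int T^2dZ\le6(N-1)(Q+1)E\le\lambda E/8 .
\end{equation}

The particle excitation has $N=n+1$. Given $Z\in\mathcal G$, choose $\alpha$ with the smallest $D_\alpha$. Give $z_\alpha$ multiplicity one and the other points multiplicity $m$, and take $F=\Psi_\alpha(w)(\bar z_\alpha\cdot w)^{m-1}$, which has the required degree $mn-1$. Equations (\ref{jet}) and (\ref{residue}) give
\begin{equation}
\frac{|\Psi(Z)|}{D_\alpha^m}\le4\lambda^{m-1}\sum_{\beta\ne\alpha}\frac{|\Psi_\alpha|_\beta}{D_\beta^m} .
\end{equation}
By the choice of $\alpha$, we get $|\Psi|\le4\lambda^{m-1}T$ on all of $\mathcal G$. Squaring and integrating yields $1/2\le2\lambda^{2m-1}E$. Hence $E\ge\lambda^{-2m}$, which proves Eq.~(\ref{particle}).

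A spin excitation has $N=n$. By rotation invariance we may take $S^z\Psi=J\Psi$ with $J\ge1$. Given $Z\in\mathcal G$, choose distinct $\alpha$ and $\gamma$ with the smallest $D_\alpha$ and the largest $D_\gamma$, and put $R=(D_\gamma/D_\alpha)^m$. We derive one bound that is useful for large $R$ and another for small $R$.

For the first bound, give $z_\alpha$ multiplicity one, $z_\gamma$ multiplicity $m+1$, and the rest multiplicity $m$. These add up to $Q+2$, so we can take $F=\Psi_\alpha$. Then $|r_\alpha|\ge|\Psi|/D_\alpha^m$. For $\beta\ne\alpha,\gamma$ we have $|r_\beta|\le2\lambda^m|\Psi_\alpha|_\beta/D_\beta^m$, using $d_{\beta\gamma}\ge1/\lambda$. By Eq.~(\ref{jet}), $|r_\gamma|\le2\lambda^mX/D_\gamma^m$, where $X^2=3(Q+1)\sum_\beta\|\Psi_\beta\|^2$ and the norms are taken in $w$ alone. Therefore
\begin{equation}\label{large}
|\Psi|\le2\lambda^m(T+X/R).
\end{equation}

For the second bound, consider $\chi=\Psi/\varphi$, which has degree zero in each spinor. Let $\nabla_\beta$ be the holomorphic derivative in $z_\beta$ along $z_\beta^\perp$. For any $\beta$, give $z_\beta$ multiplicity two and the rest multiplicity $m$, and take $F=\Psi_\beta$. The double pole has $|r_\beta|=|\varphi\nabla_\beta\chi|/D_\beta^m$. Bounding the other residues by Eq.~(\ref{residue}) gives $|\varphi\nabla_\beta\chi|\le2\lambda^{m-1}RT_\beta$. The operator $S^z=\frac12\sum_\beta(u_\beta\partial_{u_\beta}-v_\beta\partial_{v_\beta})$ annihilates $\varphi$, so $J\Psi=\varphi S^z\chi$. Its term $\beta$ differentiates along a vector of length $1/2$, whose component along $z_\beta$ does not act on $\chi$. Thus
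\begin{equation}\label{small}
|\Psi|\le\frac12\sum_\beta|\varphi\nabla_\beta\chi|\le\lambda^{m-1}\sqrt n\,RT .
\end{equation}

We multiply Eq.~(\ref{large}) by $|\Psi|$ and use Eq.~(\ref{small}) in the last term. The ratio $R$ cancels, leaving
\begin{equation}
|\Psi|^2\le\big(2\lambda^m|\Psi|+2\lambda^{2m-1}\sqrt n\,X\big)T
\end{equation}
on $\mathcal G$. Since $\int nX^2dZ=3(Q+1)n^2\le(\lambda/48)^2$, the bracket has $L^2$ norm at most $\lambda^{2m}$. Integrating and using Eq.~(\ref{T}) gives $1/4\le\lambda^{4m+1}E/8$, which proves Eq.~(\ref{spin}).

Some exponential dependence on $l$ is unavoidable. Take $S=3l$, so that $n=4$, and consider the product of four coherent states pointing to the vertices of a regular tetrahedron. The spin of a pair along any axis is a sum of $4S$ independent variables $\pm1/2$, with mean at most $2S/\sqrt3$. By Hoeffding's inequality, it exceeds $2S-2l$ with probability at most $\exp[-(4/3-2/\sqrt3)^2S/2]\le e^{-l/21}$. The projector onto this event, averaged over axes, is at least $P_{\alpha\beta}/(4S+1)$. Hence $\langle V\rangle\le6(4S+1)e^{-l/21}$. As $l\to\infty$, the symmetric part of the product has weight tending to $1/24$, because the overlaps have modulus $3^{-S}$. The singlet weight tends to zero, because it is at most the binomial probability of zero total spin along the axis through a vertex. Both projections commute with $V$, so
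\begin{equation}\label{upper}
\epsilon_s\le e^{-l/25}\qquad\text{for $S=3l$ and large $l$.}
\end{equation}
The estimate of the spin gap in Ref.~\cite{Lian} therefore cannot hold uniformly in $l$. Along this sequence, Eq.~(\ref{spin}) gives $\ln\epsilon_s$ correctly up to a factor of order $\ln l$.

We next prove Eq.~(\ref{extensive}) by interpolating inside small caps. Below, $C$ and $c$ are positive constants that depend only on $l$. We write $M=Q$ for the degree, in view of the later generalization. We may assume $E\le N$, and then Eq.~(\ref{pair}) with $h=1$ gives $N\le CQ$. Set
\begin{equation}
\delta=1-\frac nN,\qquad A=\frac{A_0}{\delta^3},\qquad p=\frac AM ,
\end{equation}
where $A_0$ is a large constant. Until it is fixed at the end, $C$ and $c$ do not depend on it. The energy $\epsilon(N)$ is nondecreasing, since dropping the terms that involve one particle lowers $V$ (see also Ref.~\cite{Weerasinghe}). If $p>1/2$, then $N\delta^{48l}\le CA_0^{16l}S^{1-16l}$, and Eq.~(\ref{extensive}) follows from Eq.~(\ref{particle}). So let $p\le1/2$, and now choose $\lambda=A^3\sqrt M$.

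Pick a point $y$ uniformly at random and consider the cap $d(y,z)^2\le p$, of area $p$. Let $k$ be the number of particles in it, and $\sigma_y$ the sum of $1/d_{\alpha\beta}$ over its pairs. We have $\langle k\rangle=Np\ge A/[m(1-\delta)]$. A given pair lies in the cap with probability at most $p$, and only if $d_{\alpha\beta}\le2\sqrt p$. Equation (\ref{pair}) thus gives $\langle k^2\rangle\le CA^2$ and $\langle\sigma_y\rangle\le CA^{3/2}\sqrt M$. By the Paley-Zygmund inequality, $k\ge(1-\delta/2)\langle k\rangle$ with probability at least $\delta^2\langle k\rangle^2/4\langle k^2\rangle\ge c\delta^2$. By Markov's inequality, $m\sigma_y>\lambda/4$ with probability at most $CA^{-3/2}$. For large $A_0$ it follows that the event
\begin{equation}\label{event}
k\ge k_0=\lceil(1+\delta/2)A/m\rceil,\qquad m\sigma_y\le\lambda/4
\end{equation}
has probability at least $c\delta^2$.

Inside the cap, only the first $L=m(k_0-1)<M$ orbitals matter. Split a polynomial of degree $M$ as $F=F^<+F^>$, where $F^<=\sum_{s<L}F_s(y)e^y_s$. Let $\tau_F(y)$ be the maximum of $|F^>|_{a,m}$ over $a$ in the cap. Cauchy's estimate on the circle $|x|=M^{-1/2}$ shows that $\tau_F(y)\le4\max|F^>(w)|$, where $w$ ranges over unit spinors with $Md(y,w)^2\le A'=(\sqrt A+1)^2$. For such $w$ and $\eta=\delta/8$, the binomial theorem gives $\sum_se^{\eta s}|e^y_s(w)|^2\le(M+1)\exp[(e^\eta-1)A']$. Hence
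\[
\tau_F(y)^2\le16(M+1)e^{(e^\eta-1)A'}\sum_{s\ge L}e^{-\eta s}|F_s(y)|^2 .
\]
For large $A_0$ we have $A'\le(1+\delta/8)A$ and $L\ge(1+7\delta/16)A$. With $e^\eta-1\le\eta+\eta^2$, these imply $(e^\eta-1)A'-\eta L\le-\delta^2A/64$. By Eq.~(\ref{schur}),
\begin{equation}\label{tail}
\int\tau_F(y)^2dy\le C\delta^{-1}e^{-\delta^2A/64}\|F\|^2 .
\end{equation}

On the event (\ref{event}), select a set $\mathcal T$ of $k_0$ particles in the cap, and define
\begin{equation}
W_\beta=|\bar y\cdot z_\beta|^{M-L+1}\prod_{\gamma\in\mathcal T\setminus\beta}d_{\beta\gamma}^m .
\end{equation}
Choose $\alpha\in\mathcal T$ with the smallest $W_\alpha$. Give $z_\alpha$ multiplicity one, the rest of $\mathcal T$ multiplicity $m$, and the antipode $y^\perp$ multiplicity $M-L+1$. The total is $M+2$. With numerator $F^<$ there is no pole at $y^\perp$, because $(\bar y\cdot w)^{M-L+1}$ divides $F^<$. At the points of $\mathcal T$, the left side of Eq.~(\ref{scale}) is at most $m\sigma_y+M\sqrt{2p}\le\lambda/2$. Equation (\ref{residue}) then gives
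\begin{equation}
\frac{|F^<(z_\alpha)|}{W_\alpha}\le2B^{m-1}\sum_{\beta\in\mathcal T\setminus\alpha}\frac{|F^<|_\beta}{W_\beta},
\end{equation}
where $B=2\lambda\sqrt p\le A^4$ bounds every $\lambda d_{\alpha\beta}$. Taking $F=\Psi_\alpha$, we obtain
\[
|\Psi|^2\le8B^{2m-2}\Big[k_0\sum_{\beta\in\mathcal T\setminus\alpha}|\Psi_\alpha|_\beta^2+k_0^2\,\tau_{\Psi_\alpha}(y)^2\Big].
\]
We enlarge the right side by summing over all $\alpha$ and $\beta\ne\alpha$ in the cap, and integrate over $Z$ and $y$. Since $\Psi_\alpha$ does not depend on $z_\alpha$, the integral over $z_\alpha$ gives a factor $p$. In the first term, the integral over $y$ gives another factor $p$. Equations (\ref{contact}) and (\ref{tail}) now yield
\begin{equation}\label{close}
c\delta^2\le CA^{8m-5}\big[E/Q+Ae^{-\delta^2A/64}\big].
\end{equation}
We have $\delta^2\ge1/A$ and $\delta^2A\ge A^{1/3}$. We can therefore fix $A_0$ so large that the last term contributes less than half of the left side. Then $E\ge cQA^{-8m}$, which proves Eq.~(\ref{extensive}).

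These proofs also apply to fermions, with $m\ge3$ odd, $Q=m(n-1)$ and $l=m/2$. The Bose commutation relations entered only in Eq.~(\ref{pair}), and for fermions that inequality follows from $\langle b_z^\dag b_w^\dag b_wb_z\rangle\le\langle\hat N_z\rangle$. Equations (\ref{particle})--(\ref{extensive}) thus hold at $\nu=1/5,1/7,\dots$ as well.

The spin gap also limits the effect of hopping. Consider a finite lattice with coordination number at most $\zeta$, and let $U(n-1)<\mu<Un$. Let $\Delta$ be the smallest of $\mu-U(n-1)$, $Un-\mu$ and $U_*\epsilon_s$. Define $Y_i$ as $|\hat n_i-n|$ plus the projector onto $n$-particle states of nonzero spin. Measured from its minimum, $H_I\ge\Delta\sum_iY_i$, while $H_t\ge-\zeta|t|\sum_i(n+Y_i)$. The product of Laughlin singlets has $\langle H_t\rangle=0$. So if $\zeta|t|\le\Delta/2$, the site average of $\langle Y_i\rangle$ in any ground state is at most $2\zeta|t|n/\Delta$. For every $l$, a hopping below an inverse power of $S$ thus leaves most sites in $n$-particle singlets, however large the lattice is.

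We finally turn to the generalized singlet states of Ref.~\cite{Lian} with $l=1$ and $q\ge2$. They are symmetrized products of $q$ Laughlin functions, which are the Read-Rezayi states at $\nu=q/2$ \cite{Read,Cappelli}, and have $n=q(S+1)$ particles. Their parent interaction is the $(q+1)$-body operator $V=\sum_{|I|=q+1}P_I$, where $P_I$ projects the particles in the set $I$ onto their maximal total spin. For this $V$ we prove
\begin{equation}\label{RR}
\begin{split}
&\epsilon(n+1)\ge cS^{-8q^2},\qquad\epsilon_s\ge cS^{-C},\\
&\epsilon(N)\ge cN(1-n/N)^{48q^2}\qquad(N>n),
\end{split}
\end{equation}
where the constants now depend only on $q$. We set $m=2$ and $M=qQ$, and again assume $E\le N$.

Let $\Psi_I(w)$ be $\Psi$ with all $z_\alpha$, $\alpha\in I$, replaced by $w$. Then $\sum_{|I|=j}\int\|\Psi_I\|^2dZ=(Q+1)^j\int\langle\binom{\hat N_w}{j}\rangle dw$. For $j=q+1$, Schur's lemma shows that the last integral is $E/(jQ+1)$. For $1\le j\le q$ and integers $x\ge0$ we have $\binom xj\le C[x+\binom x{q+1}]$. Hence
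\begin{equation}\label{cluster}
\sum_{|I|=j}\int\|\Psi_I\|^2dZ\le
\begin{cases}CQ^qE,&j=q+1,\\ CQ^{j-1}N,&j\le q.\end{cases}
\end{equation}
The case $j=2$ shows that Eq.~(\ref{pair}) holds with $C$ in place of $2$. For $\beta\notin I$, the functions $\Psi_I$ and $\Psi_{I\cup\beta}$ agree at $z_\beta$, and by Bose symmetry their first derivatives there are in the ratio $|I|/(|I|+1)$. In particular $|\Psi_I|_\beta\le|\Psi_{I\cup\beta}|_\beta$. We can therefore grow a cluster one particle at a time.

We do this in two settings. On the whole sphere, $\mathcal T$ consists of all $n+1$ particles, $W_\beta=D_\beta^2$, and $B=\lambda=CQ^2$ is so large that $\mathcal G=\{\sigma\le\lambda/4\}$ has probability at least $3/4$. In a cap we keep the previous definitions, except that $L=2(k_0-q)$. Equation (\ref{tail}) and the probability bound for the event (\ref{event}) are unchanged.

Let $\alpha\in I\subset\mathcal T$ with $|I|\le q$. Place double poles at points of $\mathcal T\setminus I$, using $qS+1$ of them on the sphere and $k_0-q$ in a cap, where the antipode is included as before. Let $f$ be a polynomial of degree $M+1$ on the sphere, or of the form $F^<$ in a cap. Denote by $W'$ the weights formed from $z_\alpha$ and the chosen points only, and put $\Sigma=\sum_\beta|f|_\beta W'_\alpha/W'_\beta$, summed over the chosen points. A simple pole at $z_\alpha$ gives $|f^{(0)}|\le2B\Sigma$ there. A double pole at $z_\alpha$, with numerator $f(w)\,\bar z_\alpha\cdot w$, gives $|f^{(1)}|\le\lambda|f^{(0)}|/2+4\lambda\Sigma$. So $|f|_\alpha\le7B\Sigma$. At most $q-1$ points of $\mathcal T$ were left out, and all distances lie between $1/\lambda$ and $B/\lambda$, so replacing $W'$ by $W$ costs at most a factor $B^{2q-2}$. We apply this to $F=\Psi_I(w)(\bar z_\alpha\cdot w)^K$, or to $F^<$ in a cap, with $K\ge0$ making up the degree. The result is
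\begin{equation}\label{step}
\frac{|\Psi_I|_\alpha}{W_\alpha}\le CB^{2q-1}\Big[\sum_{\beta\in\mathcal T\setminus I}\frac{|\Psi_{I\cup\beta}|_\beta}{W_\beta}+\frac{k_0\tau_F(y)}{W_{\min}}\Big],
\end{equation}
where the last term is absent on the sphere.

We start from the particle with the smallest weight and iterate $q$ times. The intermediate weights cancel, and
\begin{equation}
|\Psi|\le CB^{2q^2-q}\Big[\sum_{\substack{|I|=q+1\\ \alpha\in I}}|\Psi_I|_\alpha+k_0\sum_{\substack{|I|\le q\\ \alpha\in I}}\tau_F(y)\Big],
\end{equation}
with $I\subset\mathcal T$. There are at most $C|\mathcal T|^{q+1}$ terms, and $\int|\Psi_I|_\alpha^2dz_\alpha\le6\|\Psi_I\|^2$ by Eqs.~(\ref{schur}) and (\ref{jet}). On the sphere, squaring and using Eq.~(\ref{cluster}) gives $3/4\le CQ^{8q^2-2q+1}E$, which is the first bound in Eq.~(\ref{RR}).

In a cap, each squared term gains a factor $Cp^{|I|}$ on integration. The coordinates in $I\setminus\alpha$ supply $p^{|I|-1}$. The last factor comes from $y$ if $|I|=q+1$, and from $z_\alpha$ if $|I|=q$, since then $K=0$. If $|I|<q$, it comes from Eq.~(\ref{tail}) and $\int\|F\|^2dz_\alpha=\|\Psi_I\|^2/(K+1)$, where $K\ge Q$. Equation (\ref{close}) becomes
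\[
c\delta^2\le CA^{16q^2-6q+2}\big[E/Q+A^2e^{-\delta^2A/64}\big],
\]
so $E\ge cQA^{-16q^2}$. The case $p>1/2$ follows from the first bound as before. This proves the last bound in Eq.~(\ref{RR}).

It remains to treat $N=n$ and $S^z\Psi=J\Psi$ with $J\ge1$. We work on the whole sphere, with $\mathcal T$ the set of all $n$ particles, and write $\lesssim$ for an inequality up to a factor $CS^C$. The density is at most $N(Q+1)$, so we may add to $\mathcal G$ the conditions $|u_\alpha|\ge1/\lambda$ and keep its probability at least $1/2$. Let $T$ now be the sum of $|(\mathcal D\Psi_I)(z_\beta)|$ over all $|I|=q+1$, all $\beta\in I$, and all products $\mathcal D$ of at most three operators $u\partial_v$ acting on variables of $\Psi_I$. Each such operator has norm at most the degree, so $\int T^2dZ\lesssim E$ by Eq.~(\ref{cluster}). It suffices to show that $|\Psi|\lesssim T$ on $\mathcal G$. Equation (\ref{step}) still holds for $|I|<q$, since $qS+1$ points are then available. After $q-1$ steps, our task reduces to proving
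\begin{equation}\label{target}
|\Psi_I|_\alpha/W_\alpha\lesssim T/W_{\min}\qquad(|I|=q,\ \alpha\in I).
\end{equation}

Fix such an $I$, and let $\beta,\gamma$ run over the $qS$ other particles. We evaluate all polynomials on the spinors $(1,x)$ with $x=v/u$, so that $w$ is a complex number and $u\partial_v$ becomes $\partial_x$. Put $\Pi(w)=\prod_\beta(w-x_\beta)^2$ and $\Pi_\beta=\prod_{\gamma\ne\beta}(x_\beta-x_\gamma)^2$. Call a quantity negligible if its modulus is $\lesssim\omega T/W_{\min}$, where $\omega=\prod_\beta|u_\beta|^{2-Q}$. By homogeneity, the modulus of $(\mathcal D\Psi_{I\cup\beta})(x_\beta)/\Pi_\beta$ is $\omega|u_\beta|^{-4}$ times its value on unit spinors, so this ratio is negligible. All coordinates and inverse coordinate differences have modulus at most $\lambda$. Hence a sum of polynomially many such ratios, each multiplied by a bounded number of these factors, is negligible.

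The degree of $\Psi_I$ does not exceed that of $\Pi$, so $\Psi_I/\Pi$ equals a $w$-independent term $\Gamma$ plus principal parts at the $x_\beta$. By the relation between $\Psi_I$ and $\Psi_{I\cup\beta}$ noted above, the coefficients of these parts are sums of the kind just described. The modulus of $\Psi_I/\Pi$ is $\omega$ times its value on unit spinors. On unit spinors $|\Pi|_\alpha\lesssim W_\alpha$, and changing charts multiplies a derivative by $|u_\alpha|^{-2}\le\lambda^2$. Equation (\ref{target}) therefore follows once $\Gamma$ is shown to be negligible.

For this we use a form of the stress tensor Ward identity of the parafermion description \cite{Read}, which we derive directly. In the $q+1$ coordinates of $I\cup\beta$, symmetry gives
\[
\Psi=\Psi_{I\cup\beta}(x_0)+a(x_0)\pi_2+b(x_0)\pi_3+\cdots .
\]
Here $x_0$ is their mean, $\pi_j$ is the sum of the $j$-th powers of their deviations from $x_0$, and the dots are of fourth order in the deviations. Let $2\Theta(w)$ be the coefficient of $\vartheta^2$ in $\Psi$ when the coordinates of $I$ are $w+\vartheta,w-\vartheta,w,\dots,w$. With $\rho=w-x_\beta$, and with $a,a',b$ evaluated at $x_\beta$,
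\begin{equation}
\begin{split}
\Psi_I(w)={}&\Psi_{I\cup\beta}\Big(x_\beta+\frac{q\rho}{q+1}\Big)+\frac{qa}{q+1}\rho^2\\
&+\frac{q^2a'-q(q-1)b}{(q+1)^2}\rho^3+O(\rho^4),\\
\Theta(w)={}&a+\frac{qa'+3b}{q+1}\rho+O(\rho^2).
\end{split}
\end{equation}
We compare the first expansion with the partial fractions of $\Psi_I/\Pi$. Writing $\xi_\beta=\sum_{\gamma\ne\beta}2/(x_\beta-x_\gamma)$ and $\partial_\beta=\partial/\partial x_\beta$, we find
\[
\begin{split}
&\frac a{\Pi_\beta}\simeq\frac{q+1}q\Gamma,\qquad
\frac{a'}{\Pi_\beta}\simeq\frac{q+1}q(\partial_\beta\Gamma+\xi_\beta\Gamma),\\
&\frac b{\Pi_\beta}\simeq\frac{q+1}{q(q-1)}(q\,\partial_\beta\Gamma-\xi_\beta\Gamma).
\end{split}
\]
The first relation comes from order $\rho^2$, the second from differentiating that exact identity in $x_\beta$, and the third from order $\rho^3$. The omitted terms are sums of the above kind with at most three derivatives, so they are negligible. Up to negligible terms, the residue of $w\Theta/\Pi$ at $x_\beta$ is then
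\begin{equation}\label{ward}
\frac{q+1}q\Gamma+\frac{q+2}{q-1}\,x_\beta\Big(\partial_\beta\Gamma-\frac{\xi_\beta\Gamma}q\Big).
\end{equation}
Now $\Gamma$ is the coefficient of $\prod_{\alpha\in I}x_\alpha^Q$ in $\Psi$. Hence $\Theta=-S\Gamma w^{M-2}+\cdots$ at large $w$, and the exact residues add up to $-S\Gamma$. Since $\Psi$ is homogeneous of degree $nS-J$, the polynomial $\Gamma$ is homogeneous of degree $qS(S-1)-J$. Together with $\sum_\beta x_\beta\xi_\beta=qS(qS-1)$, this shows that the expressions (\ref{ward}) add up to $-S\Gamma-(q+2)J\Gamma/(q-1)$. So $J\Gamma$ is negligible, and Eq.~(\ref{RR}) is proved.

To summarize, the singlet states at all fillings $\nu=1/2l$ and $\nu=q/2$ have particle and spin gaps that close at most as a power of $S$, and compressing them costs an extensive energy. The exponents are not optimized, and the bounds are far too small to serve as numerical estimates for Er or Dy. Where the size-independent bounds of Refs.~\cite{OpenAI,Scheer,Gao,Seidel} apply, they are stronger, and the advance here is to reach all the remaining members of these families. We have not bounded the singlet excitations. For them our argument shows only that $\Psi/\varphi$ varies slowly, and excluding them would require information on the mixing of Laughlin's plasma. It also remains open whether the particle gap has a lower bound independent of $S$ for every $l$.

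\end{document}
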